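\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rB}{\mathrm{B}}
\DeclareMathOperator{\Div}{div}

\title{\textbf{Sharp Convergence Rates in Periodic Homogenization on Carnot Groups
for the Dirichlet Problem with Characteristic Boundary Points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We determine the exponent of convergence in periodic homogenization of the Dirichlet problem for
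symmetric subelliptic operators with bounded measurable coefficients on a Carnot group of step $s$.
In every bounded $C^{1,\alpha}$ domain, with no condition on its characteristic points, the resolvents
converge in the operator norm of $L^2$ at the rate $\ve^{\theta}$, where
$\theta=\min\{1,2(1+\alpha)/s\}$. This exponent is optimal for every group, every lattice and every
$\alpha$. In particular, the Euclidean rate $O(\ve)$ holds for all such operators in all smooth domains
if and only if $s\le4$. Each individual Dirichlet eigenvalue nevertheless converges at the rate
$O(\ve)$, whatever the step.
\end{abstract}

\section{Introduction and main results}

For uniformly elliptic operators with $\ve$-periodic coefficients, the resolvent differs from the
homogenized one by $O(\ve)$ in the operator norm of $L^2$. M. Birman and T. Suslina \cite{BS} proved this
in the whole space. For the Dirichlet problem in a smooth bounded domain it was obtained by G. Griso
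\cite{Gr} for scalar equations, and by C. Kenig, F. Lin and Z. Shen \cite{KLS1} and T. Suslina \cite{Su}
for systems. See \cite{Sh,Xu} for further developments.

Periodic homogenization on the Heisenberg group was initiated by M. Biroli, U. Mosco and N. Tchou
\cite{BMT} in the 1990s. Two-scale convergence, convergence of correctors, $H$-convergence and unfolding
have since been developed on that group or on general Carnot groups \cite{FT,FGN,BFTT,NS}, and C. Vernicos
\cite{Ve} proved the convergence of the rescaled spectra of large balls in nilpotent covers.
Quantitative results are known when there is no boundary, notably the Berry--Esseen estimate of
G. Alexopoulos \cite{Al}. As far as we know, the rate of convergence of the resolvents in a bounded domain
has remained open, even for a Euclidean ball in the first Heisenberg group.

The obstacle is the set of characteristic points, where all horizontal directions are tangent to the
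boundary. D. Jerison \cite{Je1} showed that solutions may be merely H\"older continuous there, even when
the boundary is real-analytic. W. Hansen and H. Hueber \cite{HH} found smooth domains in groups of higher
step where continuity fails as well. The boundary regularity results of \cite{KN,BGM,St} exclude these
points, but they are usually present: in the Heisenberg group every $C^1$ boundary homeomorphic to a sphere
contains one. Here we find the rate in domains with arbitrary characteristic sets. The answer depends on
the step of the group.

Let $\G$ be a Carnot group of step $s\ge2$, with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$ and
dilations $D_r$. We identify $\G$ and $\mathfrak g$ with $\R^n$ by exponential coordinates adapted to the
layers, so that $x_1,\dots,x_m$ correspond to $V_1$ and $x_n$ to a vector of $V_s$. Let
$X=(X_1,\dots,X_m)$ be the corresponding left-invariant horizontal gradient, and let $\Div f=X_if_i$, with
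summation over repeated indices. Fix a discrete cocompact subgroup $\Gamma\subset\G$. We study
\[
 \cL_\ve=-\Div\big[A(D_{1/\ve}x)X\big],\qquad 0<\ve\le1,
\]
where the real measurable $m\times m$ matrix $A$ is subject to
\begin{itemize}
\item symmetry and ellipticity: for some $\mu>0$,
\begin{equation}\label{a:1}
 A=A^*,\qquad \mu|\xi|^2\le A(y)\xi\cdot\xi\le\mu^{-1}|\xi|^2\qquad(y\in\G,\ \xi\in\R^m);
\end{equation}
\item periodicity:
\begin{equation}\label{a:2}
 A(\gamma y)=A(y)\qquad(y\in\G,\ \gamma\in\Gamma).
\end{equation}
\end{itemize}
The homogenized operator $\cL_0=-\Div(\widehat AX)$ and the correctors $\chi_k$ are recalled in Section 2.
For a periodic function $f$ we write $f^\ve(x)=f(D_{1/\ve}x)$.

Regularity of domains is understood in the Euclidean sense, $C^{1,0}$ means Lipschitz, and connectedness is
not required. The spaces $H^1$ and $H^1_0$ are the horizontal Sobolev spaces. For $F\in L^2(\Omega)$ and
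$\ve\ge0$, let $u_\ve=\cR_\ve F$ be the weak solution of
\begin{equation}\label{pde}
 \cL_\ve u_\ve=F\quad\text{in }\Omega,\qquad u_\ve\in H^1_0(\Omega).
\end{equation}
We prove three theorems.

\begin{thm}[Convergence rates]\label{thm:1}
Assume \eqref{a:1} and \eqref{a:2}. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain, where $0<\alpha\le1$,
or $\alpha=0$ and $s\ge3$. Put
\begin{equation}\label{theta}
 \theta=\min\Big\{1,\frac{2(1+\alpha)}{s}\Big\}.
\end{equation}
Then for all $F\in L^2(\Omega)$,
\begin{align}
 \|u_\ve-u_0\|_{L^2(\Omega)}&\le C\ve^{\theta}\|F\|_{L^2(\Omega)},\label{pri:1}\\
 \|u_\ve-u_0-\ve\chi_k^\ve S_\ve(X_ku_0)\|_{H^1(\Omega)}&\le C\ve^{\theta/2}\|F\|_{L^2(\Omega)},\label{pri:2}
\end{align}
where $S_\ve$ is the smoothing operator \eqref{def:S}, and $C$ is independent of $\ve$ and $F$.
\end{thm}

Thus the rate is $O(\ve)$, with no logarithm, in every $C^{1,\alpha}$ domain with $\alpha>0$ when $s=2$, in
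every $C^{1,1/2}$ domain when $s=3$, and in every $C^{1,1}$ domain when $s=4$.

The exponent comes from comparing two boundary layers. A layer of Euclidean width $h$ carries at most
$Ch^{2/s}$ of the energy of $u_0$ when $s\ge3$. We prove this in a square summable form
(Lemma \ref{lem:weight}), by averaging G. Savar\'e's one-sided translation argument \cite{Sa} over the length of the
translation. Near a characteristic point, the layer of intrinsic width $\ve$ lies in a layer of Euclidean
width $C\ve^{1+\alpha}$. Near any other boundary point, we use the Euclidean layer down to the scale at
which the boundary starts to look non-characteristic, and a Schauder estimate below that scale.

To pass from layer estimates to rates we use a scheme from the Euclidean theory. The first order corrector
is smoothed and cut off near the boundary, and the solution of the dual problem is expanded in the same
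way; see \cite{Su,Sh} and Q. Xu \cite[Section 5]{Xu}. That scheme relies on an antisymmetric flux corrector
and on the commutation of derivatives, which fails here. We replace the flux corrector by a decomposition
of the flux into compactly supported divergence-free fields (Lemma \ref{lem:flux}).

\begin{thm}[Sharpness]\label{thm:2}
Let $\G$, $\Gamma$ and $\alpha\in[0,1]$ be arbitrary.
\begin{itemize}
\item[\emph{(i)}] If $s>2(1+\alpha)$, there are a smooth matrix $A$ satisfying \eqref{a:1}, \eqref{a:2}, a
bounded $C^{1,\alpha}$ domain $\Omega$, and $c>0$, such that for all small $\ve$,
\begin{equation}\label{pri:3}
 \|\cR_\ve-\cR_0\|_{L^2(\Omega)\to L^2(\Omega)}\ge c\,\ve^{2(1+\alpha)/s}|\ln\ve|^{-2}.
\end{equation}
When $\alpha=1$ the boundary of $\Omega$ is real-analytic.
\item[\emph{(ii)}] If $A$ satisfies \eqref{a:1}, \eqref{a:2} and some corrector $\chi_k$ is nonzero, then in
every bounded domain $\liminf_{\ve\to0}\ve^{-1}\|\cR_\ve-\cR_0\|_{L^2(\Omega)\to L^2(\Omega)}>0$.
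\end{itemize}
\end{thm}

Hence the exponent \eqref{theta} can never be increased, and the Euclidean theorem is false in every group
of step at least five. In suitable coordinates the analytic domain is $\{x_n+x_1^2+x_2^2>|x|^{2s}\}$. Its
complement is intrinsically a thin spike at the origin, the kind of phenomenon that underlies \cite{HH}.
The data which realize \eqref{pri:3} concentrate at that point. For fixed regular data the energy estimate
suffers no loss, and neither do the eigenvalues.

\begin{thm}[Regular data and eigenvalues]\label{thm:3}
Assume \eqref{a:1} and \eqref{a:2}. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain with $0<\alpha\le1$, and
let the step be arbitrary.
\begin{itemize}
\item[\emph{(i)}] If $F\in C^1(\overline\Omega)$, the left-hand side of \eqref{pri:2} is at most
$C\ve^{1/2}\|F\|_{C^1(\overline\Omega)}$.
\item[\emph{(ii)}] The $j$-th Dirichlet eigenvalues of $\cL_\ve$ and $\cL_0$, counted with multiplicity,
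satisfy $|\lambda_{\ve,j}-\lambda_{0,j}|\le C_j\ve$.
\end{itemize}
\end{thm}

For the Euclidean counterpart of (ii) see \cite{KLS2}. We leave two endpoint questions open. One is the
exact power of the logarithm between \eqref{pri:1} and \eqref{pri:3}. The other is the case $\alpha=0$,
$s=2$, where we obtain every exponent below $1$ (Remark \ref{re:lip}).

Section 2 contains the notation and the decomposition of the flux. Sections 3 and 4 deal with the
homogenized problem only. Theorems \ref{thm:1} and \ref{thm:3} are proved in Section 5, and
Theorem \ref{thm:2} in Section 6.

\section{Preliminaries}

Lebesgue measure is bi-invariant on $\G$, and $X_i^*=-X_i$. The map $x\mapsto\bar x=(x_1,\dots,x_m)$ is a
homomorphism, and $X_i$ acts on functions of $\bar x$ as $\partial_i$. Let $d$ be the
Carnot--Carath\'eodory distance, $B(x,r)$ its balls, and $B_r=B(0,r)$. Then $B(x,r)=xD_rB_1$ and
$|B(x,r)|=r^Q|B_1|$, where $Q\ge4$ is the homogeneous dimension. On bounded sets,
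\begin{equation}\label{dist}
 C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/s}.
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\G)$, $X^2u=(X_iX_ju)$, and
\[
 \langle f\rangle_{p,r}=\Big(\fint_{B(p,r)}|f|^2\Big)^{1/2},\qquad
 \delta(x)=\inf_{y\notin\Omega}d(x,y),\qquad \delta_E(x)=\inf_{y\notin\Omega}|x-y|.
\]
Functions on $\Omega$ are extended by zero. The space $H^1_0(\Omega)$ is the closure of
$C_0^\infty(\Omega)$ for the norm $\|u\|+\|Xu\|$. It contains every function of $H^1(\G)$ with compact
support in $\Omega$. For bounded $\Omega$ it embeds compactly in $L^2(\Omega)$, and $\|u\|\le C\|Xu\|$ on it.

We use three classical estimates. The first is Jerison's Poincar\'e inequality \cite{Je2},
\begin{equation}\label{poincare}
 \Big\|f-\fint_Bf\Big\|_{L^2(B)}\le Cr\|Xf\|_{L^2(B)},\qquad B=B(x,r).
\end{equation}
The other two are due to G. Folland \cite{Fo}. One is the Sobolev inequality
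$\|f\|_{L^{2Q/(Q-2)}(\G)}\le C\|Xf\|$ for $f\in C_0^\infty(\G)$. The other is the interior estimate for the
sub-Laplacian $\cL_0$: if $u\in H^1(B(x,2r))$ and $\cL_0u=F\in L^2(B(x,2r))$, then
\begin{equation}\label{interior}
 r\langle X^2u\rangle_{x,r}\le C\big\{\langle Xu-\xi\rangle_{x,2r}+r\langle F\rangle_{x,2r}\big\}
 \qquad\text{for every }\xi\in\R^m.
\end{equation}
To obtain this form, subtract a function $c+\xi\cdot\bar x$ from $u$ and use \eqref{poincare}.

Let $Y$ be a bounded fundamental domain of $\Gamma$, and let $e_1,\dots,e_m$ be the standard basis of
$\R^m$. The corrector $\chi_k\in H^1_{loc}(\G)$ is the periodic solution with mean zero of
$\Div[A(e_k+X\chi_k)]=0$. Put
\begin{equation}\label{def:b}
 \widehat Ae_k=\fint_YA(e_k+X\chi_k),\qquad b_k=A(e_k+X\chi_k)-\widehat Ae_k .
\end{equation}
As usual, $\widehat A$ satisfies \eqref{a:1}. Each $b_k$ is periodic and divergence-free, with mean zero.
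The bilinear forms are $\rB_\ve[u,v]=\int A^\ve Xu\cdot Xv$ and $\rB_0[u,v]=\int\widehat AXu\cdot Xv$.

We also need two facts of Malcev's theory \cite[Chapter II]{Ra}. The image $\bar\Gamma$ of $\Gamma$ is a
lattice in $\R^m$. Every homomorphism $\Gamma\to\R$ extends to a continuous homomorphism on $\G$, and so
has the form $\gamma\mapsto\xi\cdot\bar\gamma$.

The next lemma is a form of H\"ormander's subelliptic estimate \cite{Ho}.

\begin{lemma}\label{lem:trans}
If $f\in H^1(\G)$ is supported in $B_R$ and $g\in\G$, $|g|\le1$, then
$\|f(g\,\cdot)-f\|\le C_R|g|^{1/s}\|Xf\|$.
\end{lemma}

\begin{proof}
Both functions vanish outside a bounded set $O$ depending only on $R$. By \eqref{dist} we have
$d(gx,x)\le r:=C_R|g|^{1/s}$ on $O$. Let $f_r(x)=\fint_{B(x,r)}f$. Integration along a horizontal path from
$0$ to $y$ gives $\|f(\cdot\,y)-f\|\le d(0,y)\|Xf\|$, whence $\|f-f_r\|\le r\|Xf\|$. For $x\in O$ we have
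$B(gx,r)\subset B(x,2r)$, so \eqref{poincare} yields $|f_r(gx)-f_r(x)|\le Cr\langle Xf\rangle_{x,2r}$.
Taking the $L^2(O)$ norm proves the lemma.
\end{proof}

The group $\Gamma$ acts on scalar and $\R^m$-valued functions by $(\gamma f)(y)=f(\gamma^{-1}y)$, and this
action commutes with $X$ and $\Div$. Let $L^2_c$ be the space of compactly supported $L^2$ functions, and
let $\Pi f=\sum_{\gamma\in\Gamma}\gamma f$ for $f\in L^2_c$. Fix $0\le\zeta\in C_0^\infty(\G)$ with
$\Pi\zeta=1$.

\begin{lemma}[Decomposition of the flux]\label{lem:flux}
Let $b\in L^2_{loc}(\G;\R^m)$ be periodic, with $\Div b=0$ and $\int_Yb=0$. Then there is
$J\in L^2_c(\G;\R^m)$ such that $\Div J=0$ in $\G$ and $\Pi J=b$.
\end{lemma}

\begin{proof}
Every $f\in L^2_c$ with $\int f=0$ is the divergence of a field in $L^2_c$. Indeed, if $f$ is supported in
a ball $B$, then $|\int fv|\le C\|Xv\|_{L^2(B)}$ for all smooth $v$ by \eqref{poincare}, and the Riesz
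representation theorem provides the field.

Let $g=\Div(\zeta b)=X\zeta\cdot b\in L^2_c$, so that $\Pi g=0$. Put $g_\gamma=\zeta\,(\gamma^{-1}g)$ and
$c_\gamma=\int g_\gamma$. Only finitely many $g_\gamma$ are nonzero. We have
$\sum\gamma g_\gamma=(\Pi\zeta)g=g$ and $\sum g_\gamma=\zeta\,\Pi g=0$. Therefore
\begin{equation}\label{f:2.1}
 g=\sum_\gamma(\gamma-1)g_\gamma .
\end{equation}
Multiplying by $\bar y$ and integrating, we find
\begin{equation}\label{f:2.2}
 \sum_\gamma c_\gamma\bar\gamma=\int\bar y\,g\,dy=-\int\zeta b=-\int_Yb=0 .
\end{equation}

Let $\mathcal I$ be the span of the elements $\gamma-1$ in the real group ring of $\Gamma$, and let
$\mathcal I^2$ be the span of the products of two elements of $\mathcal I$. We claim that
$a=\sum c_\gamma(\gamma-1)$ lies in $\mathcal I^2$. Let $\phi$ be a linear functional on $\mathcal I$ which
vanishes on $\mathcal I^2$. The identity
\[
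 \gamma\gamma'-1=(\gamma-1)+(\gamma'-1)+(\gamma-1)(\gamma'-1)
\]
shows that $\gamma\mapsto\phi(\gamma-1)$ is a homomorphism. So it equals $\xi\cdot\bar\gamma$ for some
$\xi$, and $\phi(a)=0$ by \eqref{f:2.2}. This proves the claim. Write $a=\sum_ja_ja_j'$ with
$a_j,a_j'\in\mathcal I$.

Let $\zeta_0=\zeta/\int\zeta$. The functions $g_\gamma-c_\gamma\zeta_0$ and $a_j'\zeta_0$ have integral
zero, so they equal $\Div w_\gamma$ and $\Div w_j'$ with $w_\gamma,w_j'\in L^2_c$. By \eqref{f:2.1},
\[
 g=\Div w,\qquad w=\sum_\gamma(\gamma-1)w_\gamma+\sum_ja_jw_j' ,
\]
where the sums are finite. Since $\Pi(\gamma-1)=0$, we have $\Pi w=0$. The field $J=\zeta b-w$ has the
required properties.
\end{proof}

\section{Weighted estimates}

For $Z\in\mathfrak g$ set
\[
 T_hf(x)=f\big(\exp(-hZ)\,x\big),\qquad \Delta_h=T_h-1 .
\]
These operators commute with $X$. By Stone's theorem $T_h=e^{ih\Lambda}$ with $\Lambda$ self-adjoint on
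$L^2(\G;\mathbb C)$. Given $0<2\tau\le h_0\le1$ and $\sigma\in\R$, define
\[
 \omega(\lambda)=1+\min\{|\lambda|,\tau^{-1}\},\qquad [f]_\sigma=\|\omega(\Lambda)^\sigma f\| .
\]
The parameter $\tau$ only serves to make these norms finite, and no constant below depends on it.

\begin{lemma}\label{lem:norm}
If $k$ is an integer and $0<\sigma<k$, then, with constants depending only on $k,\sigma,h_0$,
\begin{equation}\label{norm}
 [f]_\sigma^2\simeq\|f\|^2+\int_\tau^{h_0}\|\Delta_h^kf\|^2\frac{dh}{h^{1+2\sigma}} .
\end{equation}
\end{lemma}

\begin{proof}
By the spectral theorem we must compare $1+\int_\tau^{h_0}|e^{ih\lambda}-1|^{2k}h^{-1-2\sigma}dh$ with
$\omega(\lambda)^{2\sigma}$. The upper bound follows from $|e^{ih\lambda}-1|\le\min\{2,h|\lambda|\}$. The
lower bound is trivial if $|\lambda|\le2/h_0$. Otherwise $a=\max\{\tau,|\lambda|^{-1}\}$ satisfies
$[a,2a]\subset[\tau,h_0]$ and $a|\lambda|\ge1$, so that $\int_a^{2a}|e^{ih\lambda}-1|^{2k}dh\ge ca$.
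\end{proof}

\begin{lemma}\label{lem:weight}
Let $\Omega$ be a bounded Lipschitz domain, $F\in L^2(\Omega)$, $u=\cR_0F$, and $0<\beta<1/2$.
\begin{itemize}
\item[\emph{(i)}] If $\beta\le1/s$, then $\|\delta_E^{-\beta}Xu\|_{L^2(\Omega)}\le C\|F\|$.
\item[\emph{(ii)}] If $F\in C^1(\overline\Omega)$, then
$\|\delta_E^{-\beta}Xu\|_{L^2(\Omega)}\le C\|F\|_{C^1(\overline\Omega)}$. If $F=\lambda u$ for some
$\lambda>0$, then $\|\delta_E^{-\beta}Xu\|_{L^2(\Omega)}\le C_\lambda\|F\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $p\in\partial\Omega$. Choose $Z$ so that the velocity of $h\mapsto\exp(hZ)p$ at $h=0$ is the inward
axis of a Lipschitz chart at $p$. Near $p$ the height above the graph increases along this flow at a
definite rate. So there are a bounded neighborhood $O$ of $p$ and small $h_0,c>0$ such that
\begin{equation}\label{f:3.1}
 \exp(hZ)\,(O\cap\Omega)\subset\{\delta_E\ge ch\}\qquad\text{for }0<h\le h_0 .
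\end{equation}
Let $\eta\in C_0^\infty(O)$ and $v=\eta u$. Then $\cL_0v=f$ in $\Omega$, where
\begin{equation}\label{f:3.2}
 f=\eta F-2\widehat AX\eta\cdot Xu+u\,\cL_0\eta,\qquad \|f\|+\|Xv\|\le C\|F\| .
\end{equation}

By \eqref{f:3.1}, $T_hv\in H^1_0(\Omega)$ for $0<h\le h_0$. The form $\rB_0$ is symmetric and invariant
under $T_h$, so
\[
 \mu\|\Delta_hXv\|^2\le\rB_0[\Delta_hv,\Delta_hv]=2\rB_0[v,v-T_hv]=2\int f\,(v-T_hv).
\]
Integrate this against $h^{-1-2\beta}dh$ over $(\tau,h_0)$. Because $2\beta<1$,
\[
 \Big|\int_\tau^{h_0}(1-e^{ih\lambda})\frac{dh}{h^{1+2\beta}}\Big|\le C\omega(\lambda)^{2\beta}.
\]
Hence \eqref{norm} and the spectral theorem give
\begin{equation}\label{f:3.3}
 [Xv]_\beta^2\le C\|Xv\|^2+C[f]_{\beta-1/s}\,[v]_{\beta+1/s} .
\end{equation}
Lemma \ref{lem:trans}, applied to $\Delta_hv$, shows that $\|\Delta_h^2v\|\le Ch^{1/s}\|\Delta_hXv\|$. Using
\eqref{norm} with $k=2$ and with $k=1$, we get
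\begin{equation}\label{f:3.4}
 [v]_{\beta+1/s}\le C[Xv]_\beta .
\end{equation}
It follows from \eqref{f:3.2}--\eqref{f:3.4} that
\begin{equation}\label{f:3.5}
 [Xv]_\beta\le C\|F\|+C[f]_{\beta-1/s} .
\end{equation}
By \eqref{f:3.1}, $T_hXv$ vanishes on $\{\delta_E<ch\}$. Therefore
\begin{equation}\label{f:3.6}
 \int_\Omega\frac{|Xv|^2}{\delta_E^{2\beta}}
 \le C\|Xv\|^2+C\int_0^{h_0}\int_{\{\delta_E<ch\}}|Xv|^2\,dx\,\frac{dh}{h^{1+2\beta}}
 \le C\sup_\tau\,[Xv]_\beta^2 .
\end{equation}
If $\beta\le1/s$, then $[f]_{\beta-1/s}\le\|f\|$. So \eqref{f:3.5}, \eqref{f:3.6} and a partition of unity
prove (i).

For (ii), keep $O$ and $Z$ fixed. Suppose that for some $0<\sigma<1/2$ the norms $[X(\eta u)]_\sigma$ are
bounded uniformly in $\tau$, for every $\eta\in C_0^\infty(O)$. By \eqref{f:3.4} so are the norms
$[\eta u]_\sigma$, and then so are $[\eta Xu]_\sigma=[X(\eta u)-uX\eta]_\sigma$. If $F=\lambda u$, this bounds
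$[f]_\sigma$. If $F\in C^1(\overline\Omega)$, the zero extension of $\eta F$ is bounded and of bounded
variation. Then $\|\Delta_h(\eta F)\|^2\le Ch\|F\|_{C^1(\overline\Omega)}^2$, and again $[f]_\sigma$ is
bounded. By \eqref{f:3.5} we may now replace $\sigma$ by any $\beta<1/2$ with $\beta\le\sigma+1/s$. Starting
from $\sigma=1/(2s)$, we reach any $\beta<1/2$ in finitely many steps. All the bounds are linear in the
stated norm of $F$, and \eqref{f:3.6} finishes the proof.
\end{proof}

\section{Boundary layer estimates}

We first need a Schauder estimate at non-characteristic points, with $L^2$ data and with explicit
dependence on the scale. It is a variant of the theorem of A. Banerjee, N. Garofalo and I. Munive
\cite{BGM}. We prove it by the same compactness method, which goes back to \cite{AL,Ca}.

For a unit vector $e\in\R^m$ let $\ell(x)=e\cdot\bar x$. We call $u\in H^1(B_R)$ a \emph{flat solution} if
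$u=0$ a.e.\ in $B_R\cap\{\ell<0\}$ and $\cL_0u=0$ in $B_R\cap\{\ell>0\}$. The smoothness of flat solutions is
a case of a theorem of J. Kohn and L. Nirenberg \cite{KN}. We include a direct argument.

\begin{lemma}\label{lem:flat}
There are $r_1\in(0,1/4)$ and $C_1$, independent of $e$, with the following property. If $u$ is a flat
solution in $B_{1/2}$ and $\int_{B_{1/2}}u^2\le|B_1|$, then for some $q\in\R$ with $|q|\le C_1$,
\[
 |u-q\ell_+|\le C_1r^2\quad\text{a.e.\ in }B_r,\qquad 0<r\le r_1 .
\]
\end{lemma}

\begin{proof}
Let $u$ be a flat solution in $B_R$, let $R'<R\le1/2$, and let $\eta\in C_0^\infty(B_R)$. The function
$\eta^2u$ lies in $H^1_0(B_R\cap\{\ell>0\})$, being the limit of its translates $T_h(\eta^2u)$ with
$\ell(Z)=1$ and $h\downarrow0$. Testing with it gives Caccioppoli's inequality
$\|Xu\|_{L^2(B_{R'})}\le C\|u\|_{L^2(B_R)}$.

Now take $Z$ with $\ell(Z)=0$ and $|Z|\le1$. For small $h$, the function $\Delta_hu$ is a flat solution in
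$B_{R'}$. Lemma \ref{lem:trans} and Caccioppoli's inequality give
$\|\Delta_hu\|_{L^2(B_{R'})}\le Ch^{1/s}\|u\|_{L^2(B_R)}$. Iterating on intermediate balls, we obtain
$\|\Delta_h^ju\|_{L^2(B_{R'})}\le C_jh^{j/s}\|u\|_{L^2(B_R)}$. By the Leibniz rule
\[
 \Delta_h^k(\eta u)=\sum_{j=0}^k\binom kj(\Delta_h^{k-j}T_h^j\eta)\,\Delta_h^ju ,
\]
it follows that $\|\Delta_h^{s+1}(\eta u)\|\le Ch^{1+1/s}\|u\|_{L^2(B_R)}$. Apply \eqref{norm} with $k=s+1$
and $\sigma=1$, and let $\tau\to0$. We conclude that $\|\Delta_h(\eta u)\|\le Ch\|u\|_{L^2(B_R)}$. So the
flat solutions $h^{-1}\Delta_hu$ are bounded in $H^1(B_{R'})$. If $\widetilde Z$ is the right-invariant
field generated by $Z$, their limit $-\widetilde Zu$ is a flat solution in $B_{R'}$, with norm at most
$C\|u\|_{L^2(B_R)}$. This step can be repeated any number of times.

At each point the fields $\widetilde Z$ with $\ell(Z)=0$ span the hyperplane $\ker\ell$, and
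$e\cdot X-\partial_e$ takes values in that hyperplane. Hence all Euclidean derivatives of $u$ containing
$\partial_e$ at most once are bounded in $L^2(B_{1/4})$. The operator $\cL_0$ equals
$-(\widehat Ae\cdot e)\partial_e^2$ plus terms with polynomial coefficients containing $\partial_e$ at most
once. By induction, all derivatives of $u$ are bounded in $L^2(B_{1/4}\cap\{\ell>0\})$, uniformly in $e$.
Thus $u$ is bounded in $C^2$ on a closed Euclidean half-ball centered at $0$, and it vanishes on the flat
face. Taylor's formula and \eqref{dist} give the result with $q=\partial_eu(0)$.
\end{proof}

From now on a \emph{dyadic} number is one of the form $2^{-j}$, $j\ge0$. Fix a dyadic $\vartheta\le r_1$ such
that $C_1\vartheta^2<\vartheta^{3/2}$.

\begin{lemma}\label{lem:step}
There is $\kappa_0\in(0,1/2)$ with the following property. Let $\varrho\in C^1(\G)$ satisfy $\varrho(0)=0$
and $|X\varrho-e|\le\kappa_0$ in $B_1$, where $|e|=1$. Suppose that $v\in H^1_0(\{\varrho>0\})$ solves
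$\cL_0v=F+\Div f$ in $B_1\cap\{\varrho>0\}$, and that
\[
 \langle v\rangle_{0,1}\le1,\qquad \langle F\rangle_{0,1}+\langle f\rangle_{0,1}\le\kappa_0 .
\]
Then $\langle v-q\varrho_+\rangle_{0,\vartheta}\le\vartheta^{3/2}$ for some $q$ with $|q|\le C_1$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $e_j,\varrho_j,v_j$ with $\kappa_0=1/j$. By Caccioppoli's inequality
the $v_j$ are bounded in $H^1(B_{1/2})$. Along a subsequence, $e_j\to e$, $\varrho_j\to\ell$ uniformly in
$B_1$, and $v_j\to v$ weakly in $H^1(B_{1/2})$ and strongly in $L^2(B_{1/4})$. The limit $v$ is a flat
solution. With $q$ from Lemma \ref{lem:flat}, the quantity $\langle v_j-q(\varrho_j)_+\rangle_{0,\vartheta}$
tends to a limit not exceeding $C_1\vartheta^2<\vartheta^{3/2}$. This is a contradiction.
\end{proof}

In the rest of this section $\Omega$ is a bounded $C^{1,\alpha}$ domain, $0\le\alpha\le1$, and $u=\cR_0F$
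with $F\in L^2(\Omega)$. After a dilation, which only multiplies $\ve$ by a constant, we may assume that the
$d$-diameter of $\Omega$ is at most $1/4$. Put $\nu=\alpha/4$ if $\alpha>0$, and $\nu=1/4$ if $\alpha=0$.

When $\alpha>0$, fix $\rho\in C^{1,\alpha}(\R^n)$ with $\Omega=\{\rho>0\}$ and $\nabla\rho\ne0$ on
$\partial\Omega$. Then $\rho_+\in H^1_0(\Omega)$, $\delta_E\le C\rho$ in $\Omega$, and by \eqref{dist}
\begin{equation}\label{f:4.1}
 |X\rho(x)-X\rho(p)|\le C_0\,d(x,p)^\alpha\qquad\text{for }p\in\partial\Omega,\ d(x,p)\le6 .
\end{equation}

\begin{lemma}\label{lem:schauder}
Let $\alpha>0$. There is $M\ge6C_0/\kappa_0$ with the following property. If $r,t$ are dyadic, $8r\le t$, and
$p\in\partial\Omega$ satisfies $|X\rho(p)|\ge Mt^\alpha$, then
\begin{equation}\label{pri:4.1}
 \langle Xu\rangle_{p,2r}+\Big(\frac tr\Big)^{\nu}r\,\big\langle 1_{\{\delta>r/16\}}X^2u\big\rangle_{p,2r}
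 \le C\mathcal K,\qquad
 \mathcal K:=\langle Xu\rangle_{p,t}+\sum_{r\le R\le t}\Big(\frac tR\Big)^{\nu}R\,\langle F\rangle_{p,R},
\end{equation}
where the sum is over dyadic $R$, and $C$ is independent of $p,r,t$ and $F$.
\end{lemma}

\begin{proof}
Let $\varrho=\rho/|X\rho(p)|$ and $e=X\varrho(p)$. By \eqref{f:4.1},
\begin{equation}\label{f:4.2}
 |X\varrho-e|\le C_0M^{-1}(R/t)^\alpha\le\kappa_0\quad\text{in }B(p,R),\qquad 0<R\le6t .
\end{equation}
In particular $u$ vanishes on $p\,(B_t\cap\{\ell<-t/2\})$, which is a fixed proportion of $B(p,t)$. So
\eqref{poincare} gives $\langle u\rangle_{p,t}\le C_2t\mathcal K$, and we may take $C_2\ge2/\kappa_0$. We may
also assume that $\mathcal K>0$.

Put $r_j=\vartheta^jt$ and $\mathcal K_j=C_2\vartheta^{j\nu}\mathcal K$. We claim that, as long as
$r_j\ge r$, there is $q_j\in\R$ such that $v_j=u-q_j\varrho_+$ satisfies
\begin{equation}\label{f:4.3}
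 \langle v_j\rangle_{p,r_j}\le r_j\mathcal K_j,\qquad |q_j|\le C_1\sum_{i<j}\mathcal K_i .
\end{equation}
This holds for $j=0$ with $q_0=0$. Suppose it holds for $j$. In $\Omega$ we have $\cL_0v_j=F+\Div f_j$, where
$f_j=q_j\widehat A(X\varrho-e)$. Moreover
\[
 r_j\langle F\rangle_{p,r_j}\le\vartheta^{j\nu}\mathcal K\le\frac{\kappa_0}2\mathcal K_j,\qquad
 \sup_{B(p,r_j)}|f_j|\le\frac{C_0C_1}{\mu M(1-\vartheta^\nu)}\mathcal K_j\le\frac{\kappa_0}2\mathcal K_j ,
\]
provided that $M$ is large. This fixes $M$. Lemma \ref{lem:step} now applies to
$v_j(pD_{r_j}x)/(r_j\mathcal K_j)$, with the defining function $\varrho(pD_{r_j}x)/r_j$. It gives $q_{j+1}$
with $|q_{j+1}-q_j|\le C_1\mathcal K_j$ and
\[
 \langle v_{j+1}\rangle_{p,r_{j+1}}\le\vartheta^{3/2}r_j\mathcal K_j\le r_{j+1}\mathcal K_{j+1}.
\]
This proves \eqref{f:4.3}.

Take the largest $j$ with $r_j\ge8r$. Caccioppoli's inequality gives
$\langle Xv_j\rangle_{p,4r}\le C\mathcal K_j$. In view of \eqref{f:4.2} and $|q_j|\le C\mathcal K$,
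\[
 \big\langle1_\Omega(Xu-q_je)\big\rangle_{p,4r}+r\langle F\rangle_{p,4r}\le C(r/t)^\nu\mathcal K .
\]
This bounds the first term of \eqref{pri:4.1}. For the second, cover $B(p,2r)\cap\{\delta>r/16\}$ by
boundedly many balls of radius $r/32$ centered in that set, and apply \eqref{interior} with $\xi=q_je$.
\end{proof}

We now sort the boundary points by the scale below which Lemma \ref{lem:schauder} applies. For
$p\in\partial\Omega$, let $t(p)$ be the largest dyadic $t$ with $|X\rho(p)|\ge Mt^\alpha$. Set $t(p)=0$ if
there is none, or if $\alpha=0$. There is $C_*$ such that for every dyadic $t$,
\begin{equation}\label{f:4.4}
 t(p)\le t\quad\Longrightarrow\quad B(p,2t)\subset\{\delta_E\le C_*t^{1+\alpha}\} .
\end{equation}
This follows from \eqref{dist} if $t=1$ or $\alpha=0$. Otherwise $|X\rho(p)|<M(2t)^\alpha$, so in $B(p,2t)$
we have $|X\rho|\le Ct^\alpha$, and hence $|\rho|\le Ct^{1+\alpha}$. For dyadic $r\le t$ define
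\begin{gather*}
 U_{r,t}=\Omega\cap\bigcup\big\{B(p,r):\ p\in\partial\Omega,\ \max\{t(p),r\}=t\big\},\qquad
 U'_{r,t}=U_{r,t}\cap\{\delta>r/16\},\\
 a_t(u)=\|Xu\|_{L^2(\{\delta_E\le C_*t^{1+\alpha}\})}+t\|F\| .
\end{gather*}
For fixed $r$, the sets $U_{r,t}$ cover $\Omega\cap\{\delta<r\}$.

\begin{lemma}\label{lem:layer}
For all dyadic $r\le t$,
\begin{equation}\label{pri:4.2}
 \|Xu\|_{L^2(U_{r,t})}+\Big(\frac tr\Big)^{\nu}r\,\|X^2u\|_{L^2(U'_{r,t})}\le C\Big(\frac rt\Big)^{1/2}a_t(u).
\end{equation}
\end{lemma}

\begin{proof}
If $t\le4r$, the first term is controlled by \eqref{f:4.4}. For the second, cover $U'_{r,t}$ by balls of
radius $r/32$ centered in it, whose doubles have bounded overlap, and use \eqref{interior} with $\xi=0$
together with \eqref{f:4.4}.

Let $t\ge8r$. We may assume that $\alpha>0$, since otherwise $U_{r,t}$ is empty. Choose a maximal
$r$-separated set $\{p_i\}$ in $\{p:t(p)=t\}$. The balls $B(p_i,2r)$ cover $U_{r,t}$. We claim that for
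$r\le R\le t$ no point lies in more than $C(R/r)^{Q-1}$ of the balls $B(p_i,R)$.

Consider the balls containing a given point. Let $p$ be the center of one of them, and let $\varrho,e$ be as
in \eqref{f:4.2}. The corresponding balls $B(p_i,r/2)$ are disjoint and lie in
$W=B(p,3R)\cap\{|\varrho|<r\}$. Let $\psi=\max\{-r,\min\{\varrho,r\}\}$. Take
$0\le\eta\in C_0^\infty(B(p,6R))$ with $\eta=1$ on $B(p,3R)$ and $|X\eta|\le C/R$. Since
$e\cdot X\varrho\ge1/2$ in $B(p,6R)$,
\[
 \frac12|W|\le\int\eta\,e\cdot X\psi=-\int\psi\,e\cdot X\eta\le CrR^{Q-1}.
\]
The claim follows. Consequently, for any function $g$,
\[
 \sum_ir^Q\langle g\rangle_{p_i,R}^2\le C\,\frac rR\int_{\bigcup_iB(p_i,R)}|g|^2 .
\]
Multiply \eqref{pri:4.1} at $p_i$ by $r^{Q/2}$ and take the $\ell^2$ norm in $i$. By \eqref{f:4.4}, the
left-hand side of \eqref{pri:4.2} is at most
\[
 C\Big(\frac rt\Big)^{1/2}a_t(u)+C\sum_{r\le R\le t}\Big(\frac tR\Big)^{\nu}R\Big(\frac rR\Big)^{1/2}\|F\| .
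\]
Since $\nu<1/2$, the last sum is at most $C(r/t)^{1/2}t\|F\|$.
\end{proof}

For $0<\sigma\le1$ put
\begin{equation}\label{def:N}
 N_\sigma(u)=\|F\|+\|\delta_E^{-\beta}Xu\|_{L^2(\Omega)},\qquad \beta=\frac{\sigma}{2(1+\alpha)} .
\end{equation}

\begin{cor}\label{cor:layer}
For $0<\sigma\le1$ and all $r>0$,
\begin{gather}
 \sum_{t\ \mathrm{dyadic}}t^{-\sigma}a_t(u)^2\le CN_\sigma(u)^2,\label{pri:4.3}\\
 \|Xu\|_{L^2(\{\delta<r\})}+r\|X^2u\|_{L^2(\{\delta>r\})}\le Cr^{\sigma/2}N_\sigma(u).\label{pri:4.4}
\end{gather}
\end{cor}

\begin{proof}
The sum of $t^{-\sigma}$ over the dyadic $t$ with $C_*t^{1+\alpha}\ge\delta_E(x)$ is at most
$C\delta_E(x)^{-2\beta}$. This gives \eqref{pri:4.3}. For dyadic $r$, square \eqref{pri:4.2}, sum over
$t\ge r$, and use $r/t\le(r/t)^\sigma$. The result is
\[
 \|Xu\|^2_{L^2(\{\delta<r\})}+r^2\|X^2u\|^2_{L^2(\{r/16<\delta<r\})}\le Cr^\sigma N_\sigma(u)^2 .
\]
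Summing the bounds for $X^2u$ over the larger dyadic radii proves \eqref{pri:4.4} for $r\le1$. For $r>1$ it is
the energy estimate.
\end{proof}

\section{Convergence rates}

Let $J_k$ be the field which Lemma \ref{lem:flux} associates with $b_k$. Choose $K\ge1$ so that $\zeta$ and
all the $J_k$ are supported in $B_K$. For $z\in D_\ve\Gamma$ put
\[
 B^z=B(z,K\ve),\qquad \zeta_z(x)=\zeta\big(D_{1/\ve}(z^{-1}x)\big),\qquad
 J_{k,z}(x)=J_k\big(D_{1/\ve}(z^{-1}x)\big),
\]
and let $jB^z=B(z,jK\ve)$. The balls $B^z$ cover $\G$, the balls $5B^z$ have bounded overlap, and
\begin{gather}
 \sum_z\zeta_z=1,\qquad \sum_zJ_{k,z}=b_k^\ve,\qquad \Div J_{k,z}=0,\label{f:5.1}\\
 \fint_{B^z}\big(|\chi_k^\ve|^2+|(X\chi_k)^\ve|^2+|J_{k,z}|^2\big)\le C .\label{f:5.2}
\end{gather}
The following operator smooths and cuts off at the same time. It is similar to the interpolation
operator in \cite{Gr}:
\begin{equation}\label{def:S}
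 S_\ve(f)=\sum_{z:\ \delta(z)\ge10K\ve}\Big(\fint_{B^z}f\Big)\zeta_z\ \in C_0^\infty(\Omega).
\end{equation}
For the solutions of \eqref{pde}, set $\varphi=S_\ve(Xu_0)$ and
\[
 w_\ve=u_\ve-u_0-\ve\chi_k^\ve\varphi_k\in H^1_0(\Omega),\qquad
 E=|Xu_0|\,1_{\{\delta<13K\ve\}}+\ve|X^2u_0|\,1_{\{\delta>K\ve\}} .
\]

\begin{lemma}\label{lem:error}
Let $\Omega$ be any bounded open set. For all $v\in H^1_0(\Omega)$,
\begin{equation}\label{pri:5.1}
 |\rB_\ve[w_\ve,v]|\le C\sum_z\|E\|_{L^2(5B^z)}\|Xv\|_{L^2(B^z)} .
\end{equation}
In particular $\|w_\ve\|_{H^1(\Omega)}\le C\|E\|$. Moreover, for every $z$,
\begin{equation}\label{pri:5.2}
 \|\chi_k^\ve\varphi_k\|_{L^2(B^z)}+\|X(u_\ve-w_\ve)\|_{L^2(B^z)}\le C\|Xu_0\|_{L^2(3B^z)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi=\sum_z\xi_z\zeta_z$, where $\xi_z=\fint_{B^z}Xu_0$ if $\delta(z)\ge10K\ve$, and $\xi_z=0$
otherwise. In both cases
\[
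 \|Xu_0-\xi_z\|_{L^2(3B^z)}\le C\|E\|_{L^2(3B^z)} ,
\]
by \eqref{poincare} in the first case and trivially in the second. If $B^{z'}$ meets $B^z$, then
$B^z\subset3B^{z'}\subset5B^z$, and hence $|B^z|^{1/2}|\xi_{z'}-\xi_z|\le C\|E\|_{L^2(5B^z)}$. Since
$\varphi-\xi_z=\sum_{z'}(\xi_{z'}-\xi_z)\zeta_{z'}$, we obtain
\begin{equation}\label{f:5.3}
 \|Xu_0-\varphi\|_{L^2(B^z)}+|B^z|^{1/2}\sup_{B^z}\big(|\varphi-\xi_z|+\ve|X\varphi|\big)
 \le C\|E\|_{L^2(5B^z)} .
\end{equation}

From $\rB_\ve[u_\ve,v]=\rB_0[u_0,v]$ and \eqref{def:b},
\[
 \rB_\ve[w_\ve,v]=\int\Big\{(\widehat A-A^\ve)(Xu_0-\varphi)-\ve\chi_k^\ve A^\ve X\varphi_k
 -\varphi_kb_k^\ve\Big\}\cdot Xv .
\]
By \eqref{f:5.1}, the last term can be rewritten as
\[
 \int\varphi_kb_k^\ve\cdot Xv=\sum_z\int_{B^z}(\varphi_k-\xi_{z,k})\,J_{k,z}\cdot Xv .
\]
All three terms are now estimated on each $B^z$ by \eqref{f:5.2} and \eqref{f:5.3}, which gives
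\eqref{pri:5.1}. The choice $v=w_\ve$ gives the $H^1$ bound. Finally, \eqref{def:S} shows that
\[
 |B^z|^{1/2}\sup_{B^z}\big(|\varphi|+\ve|X\varphi|\big)\le C\|Xu_0\|_{L^2(3B^z)},
\]
and \eqref{pri:5.2} follows from this and \eqref{f:5.2}.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain with $0\le\alpha\le1$, and let $0<\sigma\le1$. Let
$\Phi\in L^2(\Omega)$ and $v_0=\cR_0\Phi$. Then
\begin{equation}\label{pri:5.3}
 \|w_\ve\|_{H^1(\Omega)}\le C\ve^{\sigma/2}N_\sigma(u_0),\qquad
 \Big|\int_\Omega(u_\ve-u_0)\Phi\Big|\le C\ve^\sigma N_\sigma(u_0)N_\sigma(v_0).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $N_\sigma(u_0)=N_\sigma(v_0)=1$. By \eqref{pri:4.4} we have $\|E\|\le C\ve^{\sigma/2}$,
and the first estimate follows from Lemma \ref{lem:error}.

By \eqref{pri:5.2}, $\|\ve\chi_k^\ve\varphi_k\|\le C\ve$. So it remains to bound
$\int w_\ve\Phi=\rB_\ve[w_\ve,v_\ve]$, where $v_\ve=\cR_\ve\Phi$. Let $\widetilde w_\ve$ be the analogue of
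$w_\ve$ for the datum $\Phi$. By \eqref{pri:5.2},
\[
 \|Xv_\ve\|_{L^2(B^z)}\le\|X\widetilde w_\ve\|_{L^2(B^z)}+C\|Xv_0\|_{L^2(5B^z)} .
\]
Insert this in \eqref{pri:5.1}. Since $\|E\|\,\|X\widetilde w_\ve\|\le C\ve^\sigma$, we get
\begin{equation}\label{f:5.4}
 \Big|\int w_\ve\Phi\Big|\le C\ve^\sigma+C\sum_z\|E\|_{L^2(5B^z)}\|Xv_0\|_{L^2(5B^z)} .
\end{equation}
The points with $\delta(z)<20K\ve$ contribute at most
$C\|E\|\,\|Xv_0\|_{L^2(\{\delta<25K\ve\})}\le C\ve^\sigma$, by \eqref{pri:4.4}.

Let $\delta(z)\ge20K\ve$. Then $5B^z\subset B(z,\delta(z)/4)$, and $E=\ve|X^2u_0|$ on this ball. Let
$p\in\partial\Omega$ be a point nearest to $z$. Choose the dyadic $r$ with $2\delta(z)\le r<4\delta(z)$, and put
$t=\max\{t(p),r\}$. Then $r\ge\ve$ and $5B^z\subset U'_{r,t}$. We group the points $z$ according to the pair
$(r,t)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:layer}, their contribution to \eqref{f:5.4} is
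at most
\begin{align*}
 C\ve\sum_{\ve\le r\le t}\|X^2u_0\|_{L^2(U'_{r,t})}\|Xv_0\|_{L^2(U_{r,t})}
 &\le C\sum_{t\ge\ve}\frac\ve t\,a_t(u_0)a_t(v_0)\sum_{r\le t}\Big(\frac rt\Big)^\nu\\
 &\le C\ve^\sigma\sum_tt^{-\sigma}a_t(u_0)a_t(v_0)\le C\ve^\sigma ,
\end{align*}
where the last step uses \eqref{pri:4.3}.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:1}}]
Take $\sigma=\theta$. The exponent in \eqref{def:N} is then $\beta=\min\{1/(2+2\alpha),1/s\}$. It is less than
$1/2$, because $\alpha>0$ or $s\ge3$. By Lemma \ref{lem:weight}(i), $N_\theta(u_0)\le C\|F\|$ and
$N_\theta(v_0)\le C\|\Phi\|$. The first estimate in \eqref{pri:5.3} is \eqref{pri:2}. The second, with
$\Phi=u_\ve-u_0$, gives \eqref{pri:1}.
\end{proof}

\begin{remark}\label{re:lip}
If $\alpha=0$ and $s=2$, the same argument applies to every $\sigma<1$. So \eqref{pri:1} and \eqref{pri:2}
hold in Lipschitz domains of step two groups with any exponent less than $1$ in place of $\theta$.
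\end{remark}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:3}}]
Take $\sigma=1$, so that $\beta=1/(2+2\alpha)<1/2$. Part (i) follows from Lemma \ref{lem:weight}(ii) and
\eqref{pri:5.3}.

For (ii), put $\mathcal D=\cR_\ve-\cR_0$ and $\kappa_\ve=\lambda_{\ve,j}^{-1}$. By Theorem \ref{thm:1} the
operator norm of $\mathcal D$ tends to zero, so $\kappa_\ve\to\kappa_0$ by the min--max principle. The same
principle bounds $\lambda_{\ve,j}$ uniformly in $\ve$, so it suffices to consider small $\ve$. Let $P$ be the
orthogonal projection onto the eigenspace of $\cR_0$ for $\kappa_0$. For $\phi$ in that space,
Lemma \ref{lem:weight}(ii), \eqref{pri:5.2} and \eqref{pri:5.3} give
\begin{equation}\label{f:5.5}
 \|\mathcal D\phi\|\le C_j\ve^{1/2}\|\phi\|,\qquad |(\mathcal D\phi,\phi)|\le C_j\ve\|\phi\|^2 .
\end{equation}
Write a normalized eigenfunction of $\cR_\ve$ for $\kappa_\ve$ as $\phi+\psi$, with $P\phi=\phi$ and $P\psi=0$.
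Then
\[
 (\kappa_\ve-\cR_0)\psi=(1-P)\mathcal D(\phi+\psi),\qquad
 (\kappa_\ve-\kappa_0)\|\phi\|^2=(\mathcal D\phi,\phi+\psi).
\]
Since $\kappa_0$ is isolated in the spectrum of $\cR_0$, the first identity gives
$\|\psi\|\le C_j\|\mathcal D\phi\|+o(1)\|\psi\|$. Hence $\|\psi\|\le C_j\ve^{1/2}$ and $\|\phi\|\to1$. The second
identity and \eqref{f:5.5} now yield $|\kappa_\ve-\kappa_0|\le C_j\ve$.
\end{proof}

\section{Sharpness}

A change of basis in $V_1$ preserves the class of operators and the class of domains under consideration.
Since $\bar\Gamma$ is a lattice, we may therefore assume that $\gamma_1\in\mathbb Z$ for all
$\gamma\in\Gamma$. Write $x'=(x_1,x_2)$, and define
\begin{equation}\label{def:ex}
 A(y)=I-\tfrac12\cos(2\pi y_1)\,e_2\otimes e_2,\qquad
 \Omega=\{\rho>0\},\quad \rho(x)=x_n+|x'|^{1+\alpha}-|x|^{2s}.
\end{equation}
The columns of $A$ are divergence-free, so the correctors vanish and $\widehat A=I$. The set $\Omega$ is
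bounded. At a zero of $\rho$ with $x_n\le0$ we have $\partial_n\rho\ge1$. At a zero with $x_n>0$ we have
$x\cdot\nabla\rho\le(2-2s)|x|^{2s}<0$. Both derivatives are continuous, even if $\alpha=0$. Hence $\Omega$ is
of class $C^{1,\alpha}$, and its boundary is real-analytic if $\alpha=1$.

Assume that $s>2(1+\alpha)$. For small $R>0$ put
\[
 \Omega_R=D_{1/R}\Omega,\qquad \kappa=R^{\frac s{1+\alpha}-1},\qquad L=\ln(1/\kappa).
\]
On the set $O=\{|x|<1,\ -3/4<x_n<-1/2\}$ we have
$R^{-s}\rho(D_Rx)=x_n+(|x'|/\kappa)^{1+\alpha}-R^{-s}|D_Rx|^{2s}$, and $R^{-s}|D_Rx|^{2s}\le R^s$. So for small
$R$,
\begin{equation}\label{f:6.1}
 O\cap\{|x'|\ge\kappa\}\subset O\cap\Omega_R\subset\{|x'|>\kappa/2\} .
\end{equation}
Fix $\Psi\in C_0^\infty(O)$ which does not vanish identically on $\{x'=0\}$. Let
\[
 F=\cL_0\Psi,\qquad g=\ln\max\{|x'|,\kappa\},\qquad v=\Psi\,(1+g/L).
\]
The function $v$ is Lipschitz and vanishes for $|x'|\le\kappa$, so $v\in H^1_0(\Omega_R)$. Uniformly in
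$\kappa$,
\begin{equation}\label{f:6.2}
 \int_O\big\{g^2+(1+|g|)|\nabla g|\big\}\le C .
\end{equation}

\begin{lemma}\label{lem:approx}
Let $u_0\in H^1_0(\Omega_R)$ solve $\cL_0u_0=F$ in $\Omega_R$. Then $\|X(v-u_0)\|\le C/L$, with $C$
independent of $R$.
\end{lemma}

\begin{proof}
For $w\in C_0^\infty(\Omega_R)$ we have $\rB_0[u_0,w]=\rB_0[\Psi,w]$. An integration by parts gives
\[
 L\,\rB_0[v-u_0,w]=\int X(\Psi g)\cdot Xw=\int g\,(2X\Psi\cdot Xw-Fw)+\int Xg\cdot X(\Psi w).
\]
The Sobolev inequality gives $\|w\|_{L^2(O)}\le C\|Xw\|$. By \eqref{f:6.2}, the first integral on the right is
therefore at most $C\|Xw\|$ in absolute value. Next, $\cL_0\ln|x'|=0$ away from $\{x'=0\}$, and $\Psi w$ is
supported in $\{|x'|>\kappa/2\}$ by \eqref{f:6.1}. Hence
\[
 \Big|\int Xg\cdot X(\Psi w)\Big|
 =\Big|\int_{\{\kappa/2<|x'|<\kappa\}}X\ln|x'|\cdot X(\Psi w)\Big|\le C\|X(\Psi w)\|\le C\|Xw\| .
\]
Now let $w$ tend to $v-u_0$.
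\end{proof}

\begin{lemma}\label{lem:osc}
Let $M_0>12$ and $h=M_0\kappa$. There are $c_0>0$ and $C$, independent of $M_0$ and $R$, such that for all
sufficiently small $R$,
\[
 \int\cos(2\pi x_1/h)\,(X_2v)^2\ge L^{-2}\,(c_0\ln M_0-C).
\]
\end{lemma}

\begin{proof}
Write $c_h=\cos(2\pi x_1/h)$. For compactly supported Lipschitz $f$,
\begin{equation}\label{f:6.3}
 \Big|\int c_hf\Big|\le h\int|\partial_1f| .
\end{equation}
Since $X_2c_h=0$,
\[
 \int c_h(X_2v)^2=\int c_h(X_2\Psi)^2-\frac2L\int c_h\,g\Psi X_2^2\Psi+\frac1{L^2}\int c_h\big(X_2(\Psi g)\big)^2 .
\]
By \eqref{f:6.2} and \eqref{f:6.3}, the first two terms are $O(h)$, and $h\le L^{-2}$ for small $R$. By
\eqref{f:6.2}, the last integral differs by a bounded amount from
\[
 \int c_h\Psi^2(X_2g)^2=\int_{\{|x'|>\kappa\}}c_h\,W(x')\,\frac{x_2^2}{|x'|^4}\,dx',\qquad
 W(x')=\int\Psi^2\,dx_3\cdots dx_n .
\]
Here $W$ is smooth, nonnegative and supported in the unit disc, and $W(0)>0$. Split this integral by a
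cut-off $0\le\eta(x'/h)\le1$ which equals $1$ for $|x'|\le h/12$ and $0$ for $|x'|\ge h/6$. In the inner part
$c_h\ge1/2$ and $W\ge W(0)/2$, so that part is at least $\frac\pi4W(0)\ln(M_0/12)$. By \eqref{f:6.3} in
$\R^2$, the outer part is bounded in absolute value by $Ch\int_{\{|x'|>h/12\}}|x'|^{-3}dx'\le C$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{thm:2}}]
(i) Take $A$ and $\Omega$ as in \eqref{def:ex}. Let $\cR_h'$ and $\cR_0'$ be the solution operators of $\cL_h$
and $\cL_0$ in $\Omega_R$. By the Dirichlet principle,
\[
 (\cR_h'F,F)\ge2\int Fv-\rB_h[v,v],\qquad
 (\cR_0'F,F)=2\int Fv-\rB_0[v,v]+\|X(v-u_0)\|^2 .
\]
Subtracting and using Lemmas \ref{lem:approx} and \ref{lem:osc}, we obtain
\[
 \big((\cR_h'-\cR_0')F,F\big)\ge\frac12\int\cos(2\pi x_1/h)(X_2v)^2-\frac C{L^2}\ge\frac1{L^2},
\]
once $M_0$ is fixed large enough and $R$ is small. The function $F$ does not depend on $R$, so
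$\cR_h'-\cR_0'$ has norm at least $cL^{-2}$. Given a small $\ve$, choose $R$ so that
$\ve=Rh=M_0R^{s/(1+\alpha)}$. By dilation, $\cR_\ve-\cR_0$ is unitarily equivalent to $R^2(\cR_h'-\cR_0')$.
Since $R^2=(\ve/M_0)^{2(1+\alpha)/s}$ and $L\le C|\ln\ve|$, this proves \eqref{pri:3}.

(ii) Let now $\Omega$ be any bounded domain, and let $\chi_k\ne0$. This occurs for instance when
$A=(2+\cos2\pi y_1)I$ and $k=1$. Choose $u_0\in C_0^\infty(\Omega)$ equal to $x_k$ near a closed ball
$B\subset\Omega$, and let $F=\cL_0u_0$. For small $\ve$ we have $\|E\|\le C\ve$. By Lemma \ref{lem:error} the
family $w_\ve/\ve$ is bounded in $H^1_0(\Omega)$, and hence precompact in $L^2(B)$. On $B$,
\[
 \ve^{-1}(u_\ve-u_0)=\chi_k^\ve+\ve^{-1}w_\ve .
\]
Since $\chi_k^\ve\rightharpoonup0$ weakly in $L^2(B)$, the two terms on the right are asymptotically
orthogonal. Therefore
\[
 \liminf_{\ve\to0}\ve^{-2}\|u_\ve-u_0\|^2_{L^2(B)}\ge\lim_{\ve\to0}\int_B|\chi_k^\ve|^2=|B|\fint_Y|\chi_k|^2>0 .
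 \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alexopoulos, Random walks on discrete groups of polynomial volume growth,
Ann. Probab. 30 (2002), 723--801.

\bibitem{AL} M. Avellaneda, F. Lin, Compactness methods in the theory of homogenization,
Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BFTT} A. Baldi, B. Franchi, N. Tchou, M. C. Tesi, Compensated compactness for differential forms in
Carnot groups and applications, Adv. Math. 223 (2010), 1555--1607.

\bibitem{BGM} A. Banerjee, N. Garofalo, I. Munive, Compactness methods for $\Gamma^{1,\alpha}$ boundary Schauder
estimates in Carnot groups, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1804.06697.

\bibitem{BS} M. Birman, T. Suslina, Second order periodic differential operators. Threshold properties and
homogenization, St. Petersburg Math. J. 15 (2004), 639--714.

\bibitem{BMT} M. Biroli, U. Mosco, N. Tchou, Homogenization for degenerate operators with periodical
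coefficients with respect to the Heisenberg group, C. R. Acad. Sci. Paris S\'er. I 322 (1996), 439--444.

\bibitem{Ca} L. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations,
Ann. of Math. 130 (1989), 189--213.

\bibitem{Fo} G. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups,
Ark. Mat. 13 (1975), 161--207.

\bibitem{FGN} B. Franchi, C. Guti\'errez, T. Nguyen, Homogenization and convergence of correctors in Carnot
groups, Comm. Partial Differential Equations 30 (2005), 1817--1841.

\bibitem{FT} B. Franchi, M. C. Tesi, Two-scale homogenization in the Heisenberg group,
J. Math. Pures Appl. 81 (2002), 495--532.

\bibitem{Gr} G. Griso, Interior error estimate for periodic homogenization, Anal. Appl. 4 (2006), 61--79.

\bibitem{HH} W. Hansen, H. Hueber, The Dirichlet problem for sublaplacians on nilpotent Lie groups:
geometric criteria for regularity, Math. Ann. 276 (1987), 537--547.

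\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.

\bibitem{Je1} D. Jerison, The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, I, II,
J. Funct. Anal. 43 (1981), 97--142, 224--257.

\bibitem{Je2} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition,
Duke Math. J. 53 (1986), 503--523.

\bibitem{KLS1} C. Kenig, F. Lin, Z. Shen, Convergence rates in $L^2$ for elliptic homogenization problems,
Arch. Ration. Mech. Anal. 203 (2012), 1009--1036.

\bibitem{KLS2} C. Kenig, F. Lin, Z. Shen, Estimates of eigenvalues and eigenfunctions in periodic
homogenization, J. Eur. Math. Soc. 15 (2013), 1901--1925.

\bibitem{KN} J. Kohn, L. Nirenberg, Non-coercive boundary value problems,
Comm. Pure Appl. Math. 18 (1965), 443--492.

\bibitem{NS} A. K. Nandakumaran, A. Sufian, Unfolding operator on Heisenberg group and applications in
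homogenization, arXiv:2107.00908.

\bibitem{Ra} M. S. Raghunathan, Discrete Subgroups of Lie Groups, Springer, 1972.

\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains,
J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Sh} Z. Shen, Boundary estimates in elliptic homogenization, Anal. PDE 10 (2017), 653--694.

\bibitem{St} B. Street, Higher-order Gaussian bounds for maximally subelliptic boundary value problems,
arXiv:2609.00245.

\bibitem{Su} T. Suslina, Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error
estimates, Mathematika 59 (2013), 463--476.

\bibitem{Ve} C. Vernicos, The macroscopic spectrum of nilmanifolds with an emphasis on the Heisenberg groups,
Comment. Math. Helv. 80 (2005), 293--315.

\bibitem{Xu} Q. Xu, Uniform regularity estimates in homogenization theory of elliptic systems with lower order
terms on the Neumann boundary problem, J. Differential Equations 261 (2016), 4368--4423.

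\end{thebibliography}
\end{document}
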